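\documentclass[11pt,fleqn]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\cd}{\circledast}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Tableau formulas for the generalized Hermite polynomials in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Hermite superpolynomials, which diagonalize the confined supersymmetric rational Calogero-Moser-Sutherland model, are expanded in closed form on the Jack superpolynomials, and thereby on the supermonomials. The key fact is that every off-diagonal matrix element of the Hamiltonian in the Jack basis factorizes completely into terms linear in the coupling. A sum over tableaux with factorized weights then replaces the three determinants of the earlier construction. An explicit expansion is also derived for any number of families of Grassmann variables and for arbitrary spin.
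\end{abstract}

\section{Introduction}

Freedman and Mende introduced the supersymmetric rational Calogero-Moser-Sutherland (srCMS) model in 1990 \cite{FM}. Its orthogonal eigenfunctions $J^\om_\La$, the generalized Hermite superpolynomials, were found by Desrosiers, Lapointe and Mathieu \cite{DLMher}. Extending a formula of Lassalle \cite{Las}, they obtained them from the Jack superpolynomials $J_\La$ of \cite{DLMjack} as
\begin{equation}\label{def}
J^\om_\La=e^{-\Delta/4\om}J_\La=\sum_\Om w_{\La\Om}(\beta,\om,N)\,J_\Om\,,
\end{equation}
with $\Delta$ the Dunkl Laplacian. In \cite{DLMexp} they went on to express $J^\om_\La$ in the supermonomial basis through three successive determinants, whose rows are indexed by superpartitions. The coefficients $w_{\La\Om}$ were given there in one example and left undetermined in general.

Two later results bear directly on these coefficients. Wang, Liu, Li and Zhao \cite[Eqs (46a), (47)]{WLLZ} wrote the matrix elements of $\Delta$ in the Jack basis as a product of contents, which carries the dependence on $N$, times a matrix element of $p_2=\sum_ix_i^2$. They left the latter as a scalar product. Gatica, Jones and Lapointe \cite{GJL} found the Pieri rules for the elementary functions $e_n$, which involve Izergin-type determinants. The two results can be combined through $p_2=e_1^2-2e_2$. Each application of $\Delta$ then produces matrix elements made of up to five terms, one of which contains a determinant.\footnote{Much more is known without fermions \cite{Las,BF1,DES,DH,vDE}, and we claim nothing new in that sector.}

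We show here that these matrix elements always collapse to a single product (Theorem~\ref{thp2}). This is in contrast with $e_2$, whose Pieri coefficients have a non-linear factor in general. From this rule we derive a closed formula for every $w_{\La\Om}$, valid in all fermionic sectors, for all $N$ and all $\beta>0$ (Theorem~\ref{thmain}). It consists of an explicit product, multiplied by a tableau sum that depends only on $\beta$ and on the skew shape $\La/\Om$. A supermonomial expansion free of determinants and recursions follows.

Our calculation starts from the action of three fermionic operators on $J_\La$, obtained in \cite{DLMscft}. We also borrow two ideas. One is to view a superpartition as a pile of half-cells obeying two-body exchange relations, as in the representation theory of the affine Yangian and the toroidal algebra of $\mathfrak{gl}_{1|1}$ \cite{GMT,KOS}. The other is to sum over the orders in which cells are added, as is done with shuffle algebras \cite{FHHSY}.

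Section 2 fixes the notation. The action of the Hamiltonian on the Jack basis is computed in Section 3, and the eigenfunctions are given in Section 4, together with examples. Appendix A goes beyond the model of \cite{DLMexp}: by a separate argument, it gives an explicit expansion of the eigenfunctions when the particles carry any finite number of bosonic and fermionic internal states (Theorem~\ref{thspin}). Appendix B recalls the monomial expansion of $J_\La$.

\section{Definitions}

Let $P^{S_N}$ be the space of polynomials in $x_1,\dots,x_N$ and in the Grassmann variables $\theta_1,\dots,\theta_N$ that are invariant under simultaneous permutations. With $K_{ij}$ exchanging $x_i$ and $x_j$, the gauged srCMS Hamiltonian is
\begin{equation}
\mc H=2\om\sum_i(x_i\partial_i+\theta_i\partial_{\theta_i})-\Delta\,,\quad
\Delta=\sum_iD_i^2\,,\quad
D_i=\partial_i+\beta\sum_{j\ne i}\frac{1-K_{ij}}{x_i-x_j}\,.
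\end{equation}
The form used in \cite{DLMexp} is recovered from the relation
\begin{equation}\label{kappa}
(1-K_{ij})f=(\theta_i-\theta_j)(\partial_{\theta_i}-\partial_{\theta_j})f\,,\qquad f\in P^{S_N}.
\end{equation}
We treat $\beta$ as an indeterminate, and check afterwards that the formulas of Section 4 can be specialized to any $\beta>0$.

A superpartition $\La=(\La^a;\La^s)$ in the $m$-fermion sector consists of a partition $\La^a$ with $m$ distinct non-negative parts and an ordinary partition $\La^s$. Sorting all the parts gives a partition $\La^*$, of degree $|\La|$. Sorting them after adding $1$ to each part of $\La^a$ gives a partition $\La^\cd$, of length $\ell(\La)$. The pairs $\La^*\subseteq\La^\cd$ that arise are those for which $\La^\cd/\La^*$ has at most one cell in each row and column. The cell $s=(i,j)$, in row $i$ and column $j$, has content
\begin{equation}
c(s)=j-1-\beta(i-1)\,.
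\end{equation}
Its arm and leg in a partition $\lambda$ are $a_\lambda(s)=\lambda_i-j$ and $l_\lambda(s)=\lambda'_j-i$.

We split each cell $s$ into a \emph{light} half $s^\circ$ and a \emph{dark} half $s^\bullet$, both of content $c(s)$. The halves are partially ordered by the generating relations
\begin{equation}\label{poset}
s^\circ\prec s^\bullet,\qquad s^\bullet\prec(s+(0,1))^\circ,\qquad s^\bullet\prec(s+(1,0))^\circ.
\end{equation}
We identify $\La$ with the set $\{s^\circ:s\in\La^\cd\}\cup\{s^\bullet:s\in\La^*\}$. The condition on $\La^\cd/\La^*$ says that the left and upper neighbours of a cell of $\La^\cd$ lie in $\La^*$, so the superpartitions are exactly the finite lower sets of $\prec$. For $\Om\subseteq\La$, the \emph{skew shape} $\La/\Om$ is the difference of the two sets. It is convex, meaning that it contains every half lying between two of its elements. The \emph{reading order} $<$ is the total order that runs through the rows from top to bottom and through each row from left to right, with $s^\circ$ before $s^\bullet$. It extends $\prec$.

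The Jack superpolynomials $J_\La=m_\La+\sum_{\Ga\ne\La}t_{\La\Ga}m_\Ga$ are stable in $N$ and vanish if $\ell(\La)>N$. They can thus be viewed as a basis of the algebra freely generated by $p_n=\sum_ix_i^n$ ($n\ge1$) and $\tilde p_n=\sum_i\theta_ix_i^n$ ($n\ge0$). This algebra has a scalar product for which $1$ has norm one and the adjoints of the generators are
\begin{equation}\label{perp}
p_n^\perp=\beta^{-1}n\,\partial_{p_n}\,,\qquad \tilde p_n^\perp=\beta^{-1}\partial_{\tilde p_n}\,.
\end{equation}
The $J_\La$ are orthogonal for it \cite{DLMorth}, with squared norms \cite{LLN,DLMev}\footnote{The scalar product of these references carries an extra sign $(-1)^{m(m-1)/2}$. They also omit from the product some cells whose contribution is $1$.}
\begin{equation}\label{norm}
j_\La=\beta^{-m}\prod_{s\in\La^*}
\frac{a_{\La^*}(s)+1+\beta\, l_{\La^\cd}(s)}{a_{\La^\cd}(s)+\beta\,(l_{\La^*}(s)+1)}\,.
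\end{equation}

Two more pairings are needed in $N$ variables. Write $f=\sum_I\theta_If_I(x)$, where $\theta_I$ runs over the ordered Grassmann monomials. The physical scalar product, normalized by $\langle1,1\rangle=1$, and the Dunkl pairing are
\begin{equation}
\langle f,g\rangle\propto\sum_I\int f_Ig_I\prod_{i<j}|x_i-x_j|^{2\beta}e^{-\om p_2}dx\,,\qquad
[f,g]=\sum_I\big(f_I(D)g_I\big)(0)\,.
\end{equation}
For the Dunkl pairing, which is symmetric, the adjoints of $x_i$ and $\theta_i$ are $D_i$ and $\partial_{\theta_i}$. If $f$ and $g$ are homogeneous of degree $n$ in $x$ and $\beta,\om>0$, then \cite{Dunkl}
\begin{equation}\label{md}
\langle e^{-\Delta/4\om}f,e^{-\Delta/4\om}g\rangle=(2\om)^{-n}[f,g]\,.
\end{equation}
The $J^\om_\La$ are orthogonal for $\langle\,,\rangle$ at all positive integers $\beta$ \cite{DLMher}. Since $[J_\La,J_\Om]$ is rational in $\beta$, it therefore vanishes identically when $\La\ne\Om$.

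\section{Action of the srCMS Hamiltonian on Jack superpolynomials}

The first term of $\mc H$ is diagonal, and $\Delta$ is the adjoint of $p_2$ for the Dunkl pairing. Our main task is thus to expand $p_2J_\Om$. We do so by building $p_2$ from operators that add one half-cell at a time.

\subsection{Adding one half-cell; the ladder operators}

Set
\begin{equation}
E=\sum_i\theta_i\,,\qquad E'=\sum_i\theta_ix_i\partial_i\,,\qquad F=\sum_ix_i\partial_{\theta_i}\,.
\end{equation}
To row $k$ of a superpartition $\Ga$ we attach the numbers
\begin{equation}
u_k=\Ga^*_k-\beta(k-1)\,,\qquad v_k=\Ga^\cd_k-1-\beta(k-1)\,,\qquad
\epsilon_k=(-1)^{\Ga^\cd_k-\Ga^*_k},
\end{equation}
and for a cell $s$ in row $i$ we put
\begin{equation}\label{psi}
\psi_\Ga(s^\circ)=\prod_{k<i}\epsilon_k\frac{u_k-c(s)-\beta}{u_k-c(s)}\,,\qquad
\psi_\Ga(s^\bullet)=\prod_{k<i}\epsilon_k\frac{v_k-c(s)+\beta}{v_k-c(s)}\,.
\end{equation}
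The result of \cite{DLMscft} that we need, restated in \cite[Sect.~3]{GJL}, is\footnote{In those references the coefficients are a sign times a product of ratios of hook lengths, taken over the cells above $s$. The numerator and the denominator of the $k$-th factor in \eqref{psi} are $\beta$ times the two hook lengths in row $k$.}
\begin{equation}\label{ladder}
\begin{split}
&EJ_\Ga=\sum_s\psi_\Ga(s^\circ)J_{\Ga\cup s^\circ}\,,\qquad
E'J_\Ga=\sum_sc(s)\,\psi_\Ga(s^\circ)J_{\Ga\cup s^\circ}\,,\\
&FJ_\Ga=\sum_s\psi_\Ga(s^\bullet)J_{\Ga\cup s^\bullet}\,.
\end{split}
\end{equation}
Each sum is over the halves whose addition to $\Ga$ gives a superpartition. For these halves, all numerators and denominators in \eqref{psi} are positive when $\beta>0$.

\subsection{Exchanging two half-cells}

A \emph{path} from $\Om$ to $\La$ is an ordering of $\La/\Om$ compatible with $\prec$. Its \emph{amplitude} is the product of the factors \eqref{psi} collected when the halves are added in that order. Since $\psi_\Ga(h)$ involves only the rows above $h$, the reading order has amplitude
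\begin{equation}\label{psiskew}
\psi_{\La/\Om}=\prod_{h\in\La/\Om}\psi_\La(h)\,.
\end{equation}
The other amplitudes differ from this one by two-body factors. Let
\begin{equation}
A(d)=(d-1)(d+\beta)\,,\qquad B(d)=d(d-1+\beta)=A(d)+\beta\,.
\end{equation}
For two cells $s,t$, with $d=c(s)-c(t)$, define
\begin{equation}\label{zeta}
\zeta(s^\circ,t^\bullet)=A(d)\,,\qquad \zeta(t^\bullet,s^\circ)=-B(d)\,,\qquad
\zeta(s^\circ,t^\circ)=\zeta(s^\bullet,t^\bullet)=\frac1d\,,
\end{equation}
where $s\neq t$ in the last formula. For incomparable halves, set $R(h,h')=\zeta(h',h)/\zeta(h,h')$. Of two such halves, one lies strictly above and strictly to the right of the other. Hence $|d|\ge1+\beta$ when $\beta>0$, and $R(h,h')$ is finite and non-zero.

\begin{lemma}\label{exch}
The amplitude of a path from $\Om$ to $\La$ is $\psi_{\La/\Om}\prod R(h,h')$, the product being over the pairs $h<h'$ such that the path adds $h'$ before $h$.
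\end{lemma}

\begin{proof}
We use induction on the number of such inverted pairs. A path other than the reading order has two consecutive steps $h',h$ with $h<h'$. These halves are incomparable, because both orders extend $\prec$. Swapping them therefore gives a path, in which only this inversion has disappeared.

The half $h$ lies in a row $k$ above $h'$, so the swap affects only the $k$-th factor of $\psi_\Ga(h')$. Adding $h$ flips $\epsilon_k$. It also raises $u_k$ from $c(h)$ to $c(h)+1$ if $h$ is dark, and $v_k$ from $c(h)-1$ to $c(h)$ if $h$ is light. When $h$ and $h'$ have the same colour, only the sign changes, and indeed $R=-1$. Otherwise, let $d$ be the content of the light half minus that of the dark one. Whichever of the two is higher, the $k$-th factor is, apart from $\epsilon_k$,
\[
\frac{d+\beta}{d}\ \text{ if the light half comes first},\qquad
\frac{d-1+\beta}{d-1}\ \text{ if the dark half does}.
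\]
The ratio of the two amplitudes is thus $-A(d)/B(d)$, in agreement with \eqref{zeta}.
\end{proof}

\subsection{Multiplication by $p_2$; the blocks}

A \emph{block} is a skew shape $b$, connected or not, with two light halves and two dark ones. If their contents are $y_1,y_2$ and $z_1,z_2$ respectively, the weight of the block is
\begin{equation}\label{gamma}
\gamma(b)=\frac{2\beta^3\,(y_1+y_2-z_1-z_2+\beta-1)}{\prod_{h<h'\ \mathrm{in}\ b}\zeta(h,h')}\,.
\end{equation}

\begin{theorem}\label{thp2}
For every superpartition $\Om$,
\begin{equation}\label{p2}
p_2\,J_\Om=\sum_{\La:\ \La/\Om\ \text{a block}}\gamma(\La/\Om)\,\psi_{\La/\Om}\,J_\La\,.
\end{equation}
\end{theorem}

\begin{proof}
We have $\{F,E\}=p_1$. The operator $L=\{F,E'\}$ is an even derivation that sends $p_1$ to $p_2$, so that $p_2=[L,p_1]$ as operators. By \eqref{ladder}, both $p_1$ and $L$ add a light half and a dark half in either order, and $L$ inserts the content of the light one. Hence $J_\La$ occurs in $p_2J_\Om$ only if $\La/\Om$ is a block. Its coefficient is a sum over the paths whose first two steps have different colours. Each path contributes its amplitude times the content of its second light half minus that of its first.

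We next remove the restriction to paths. As $\beta$ is an indeterminate, $\zeta(h,h')$ vanishes exactly when $(h,h')$ is one of the pairs
\[
(s^\bullet,s^\circ),\quad((s+(0,1))^\circ,s^\bullet),\quad((s+(1,0))^\circ,s^\bullet),\quad(s^\bullet,(s+(1,1))^\circ).
\]
The first three are the reversals of the relations \eqref{poset}. The fourth cannot lie in a block, which by convexity would then contain four more halves. Convexity also shows that an ordering $\pi=(h_1,\dots,h_4)$ of a block is a path if and only if it reverses none of the relations \eqref{poset}. Thus $\zeta(\pi)=\prod_{a<b}\zeta(h_a,h_b)$ is non-zero precisely for paths. By Lemma~\ref{exch}, with $\pi_0$ the reading order, the quantity
\[
\psi_{\La/\Om}\;\zeta(\pi)/\zeta(\pi_0)
\]
is the amplitude of $\pi$ when $\pi$ is a path, and is zero otherwise. We may therefore sum $\zeta(\pi)$ over all orderings whose first two halves have different colours.

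Write $A_{ab}=A(y_a-z_b)$ and $B_{ab}=B(y_a-z_b)$. Suppose that the pair $(y_1,z_1)$ is added before the pair $(y_2,z_2)$. The two orders within each pair add up to $A-B=-\beta$, so these four orderings contribute
\[
\beta^2\,(y_2-y_1)\,\frac{A_{12}\,(-B_{21})}{(y_1-y_2)(z_1-z_2)}=\beta^2\,\frac{A_{12}B_{21}}{z_1-z_2}\,.
\]
It remains to symmetrize in $y_1,y_2$ and in $z_1,z_2$. Using $A=B-\beta$, we get
\begin{equation}
\begin{split}
&\frac{\beta^2}{z_1-z_2}\,(A_{12}B_{21}-A_{21}B_{12}+A_{22}B_{11}-A_{11}B_{22})
=\beta^3\sum_{a=1}^2\frac{B_{a2}-B_{a1}}{z_1-z_2}\\
&\qquad=\beta^3\sum_{a=1}^2(2y_a-z_1-z_2+\beta-1)\,.
\end{split}
\end{equation}
This is the numerator of \eqref{gamma}.
\end{proof}

The weights $\gamma(b)$ have no pole at $\beta>0$. Indeed, if $b$ consists of two adjacent full cells, a factor $\beta-1$ cancels in \eqref{gamma} and leaves
\begin{equation}\label{domino}
\gamma(\text{horizontal domino})=1\,,\qquad\gamma(\text{vertical domino})=-\beta\,.
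\end{equation}
In any other block, consider two halves $h<h'$ of different colours. Either they are incomparable, or they form one of the pairs \eqref{poset}, or $h$ is dark and $h'$ lies two cells further along the same row or column. In the first case $\zeta\neq0$ as seen above. In the others $\zeta$ equals $-\beta$, $-2(1+\beta)$ or $-2\beta(1+\beta)$.

\subsection{Complete action of the Hamiltonian}

To pass from $p_2$ to $\Delta$ we need the norms $n_\La=[J_\La,J_\La]$. The next lemma yields the content product of \cite{WLLZ}; we include a short proof.

\begin{lemma}\label{dnorm}
If $\ell(\La)\le N$, then $n_\La=j_\La\prod_{s\in\La^\cd}(N\beta+c(s))$.
\end{lemma}

\begin{proof}
In terms of power sums, $E=\tilde p_0$, $E'=\sum_nn\tilde p_n\partial_{p_n}$ and $F=\sum_np_{n+1}\partial_{\tilde p_n}$. By \eqref{perp},
\[
(N\beta E+E')^\perp=N\partial_{\tilde p_0}+\sum_{n\ge1}p_n\partial_{\tilde p_n}\,,\qquad
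F^\perp=\sum_{n\ge1}n\,\tilde p_{n-1}\partial_{p_n}\,.
\]
In $N$ variables these derivations are $\sum_i\partial_{\theta_i}$ and $\sum_i\theta_i\partial_i$. The first is the Dunkl adjoint of $E$. The Dunkl adjoint of $F$ is $\sum_i\theta_iD_i$, which equals the second on $P^{S_N}$, by \eqref{kappa} and $(\theta_i-\theta_j)^2=0$.

Now let $\La=\Om\cup h$. We compute $[EJ_\Om,J_\La]$ in two ways if $h$ is light, and $[FJ_\Om,J_\La]$ if $h$ is dark. This gives
\[
\psi_\Om(h)\,n_\La=\rho\,\psi_\Om(h)\,\frac{j_\La}{j_\Om}\,n_\Om\,,
\]
with $\rho=N\beta+c(h)$ in the first case and $\rho=1$ in the second. Since $\psi_\Om(h)\neq0$ and $n_\emptyset=j_\emptyset=1$, the lemma follows by induction.
\end{proof}

Taking the adjoint of \eqref{p2}, we arrive at
\begin{equation}\label{action}
\mc HJ_\La=2\om(|\La|+m)J_\La-\sum_{\Om:\ \La/\Om\ \text{a block}}\frac{n_\La}{n_\Om}\,\gamma(\La/\Om)\,\psi_{\La/\Om}\,J_\Om\,.
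\end{equation}
Every off-diagonal coefficient is a single product of factors linear in $\beta$ and of their inverses.

\section{Tableau formulas}

Let $\Om\subseteq\La$ belong to the same fermionic sector, with $|\La|-|\Om|=2k$. A \emph{block tableau} $T$ of shape $\La/\Om$ is a chain of superpartitions $\Om=\Ga_0\subset\Ga_1\subset\dots\subset\Ga_k=\La$ in which each $b_r=\Ga_r/\Ga_{r-1}$ is a block. We write $T(h)=r$ for $h\in b_r$, and set
\begin{equation}\label{chi}
\chi_{\La/\Om}=\frac1{k!}\sum_T\ \prod_{r=1}^k\gamma(b_r)\prod_{\substack{h<h'\\ T(h)>T(h')}}R(h,h')\,.
\end{equation}
Only differences of contents enter \eqref{chi}, so $\chi_{\La/\Om}$ is unchanged when the skew shape is translated.

\begin{theorem}\label{thmain}
Let $\beta,\om>0$ and $\ell(\La)\le N$. The coefficient $w_{\La\Om}$ in $J^\om_\La=\sum_\Om w_{\La\Om}J_\Om$ is zero unless $\Om\subseteq\La$, the two fermionic sectors agree and $|\La|-|\Om|=2k$ is even. In that case,
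\begin{equation}\label{main}
w_{\La\Om}=\frac{1}{(-4\om)^k}\,\frac{j_\La}{j_\Om}\;\psi_{\La/\Om}\;\chi_{\La/\Om}
\prod_{s\in\La^\cd/\Om^\cd}\big(N\beta+c(s)\big)\,,
\end{equation}
where $j$, $\psi$ and $\chi$ are given by \eqref{norm}, \eqref{psiskew} and \eqref{chi}, and do not depend on $N$ or $\om$.
\end{theorem}

\begin{proof}
By \eqref{def}, $|\La|-|\Om|$ must be an even number $2k$, and then
\[
k!\,(-4\om)^k\,w_{\La\Om}\,n_\Om=[\Delta^kJ_\La,J_\Om]=[J_\La,p_2^kJ_\Om]\,.
\]
Iterating Theorem~\ref{thp2} turns the right-hand side into
\[
n_\La\sum_T\prod_{r=1}^k\gamma(b_r)\,\psi_{\Ga_r/\Ga_{r-1}}\,,
\]
which is zero unless $\Om\subseteq\La$ and the sectors agree. The product of the $\psi_{\Ga_r/\Ga_{r-1}}$ is the amplitude of the path that reads $b_1$, then $b_2$, and so on. This path inverts exactly the pairs $h<h'$ with $T(h)>T(h')$. By Lemma~\ref{exch}, the sum over $T$ equals $k!\,\psi_{\La/\Om}\chi_{\La/\Om}$, and Lemma~\ref{dnorm} supplies $n_\La/n_\Om$.

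This proves \eqref{main} as an identity of rational functions of $\beta$. All its factors are regular at $\beta>0$, by \eqref{norm} and Section 3, and so are the $J_\La$, by Appendix B.
\end{proof}

\begin{corollary}
The supermonomial expansion of $J^\om_\La$ is
\begin{equation}\label{mono}
J^\om_\La=\sum_\Ga\Big(\sum_{\Om\subseteq\La}w_{\La\Om}\,t_{\Om\Ga}\Big)m_\Ga\,,
\end{equation}
with $w_{\La\Om}$ given by \eqref{main} and $t_{\Om\Ga}$ by \eqref{ks}. Each coefficient is thus a sum of completely factorized terms, indexed by a block tableau of shape $\La/\Om$ and an admissible filling attached to $\Om$.
\end{corollary}

The same matrix elements also give the inverse expansion and a recurrence with factorized coefficients.

\begin{corollary}
We have $J_\La=\sum_\Om w_{\La\Om}(\beta,-\om,N)\,J^\om_\Om$ and
\begin{equation}
\begin{split}
p_2J^\om_\La={}&\sum_\Ga\gamma(\Ga/\La)\,\psi_{\Ga/\La}\,J^\om_\Ga
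+\frac{2|\La|+N+\beta N(N-1)}{2\om}\,J^\om_\La\\
&+\frac1{4\om^2}\sum_\Om\frac{n_\La}{n_\Om}\,\gamma(\La/\Om)\,\psi_{\La/\Om}\,J^\om_\Om\,,
\end{split}
\end{equation}
where $\Ga/\La$ and $\La/\Om$ run over blocks, with $\ell(\Ga)\le N$.
\end{corollary}

\begin{proof}
For the first formula, apply $e^{-\Delta/4\om}$ to the expansion of $e^{\Delta/4\om}J_\La$. For the second, the relation $[\Delta,x_i]=2D_i$ gives
\[
p_2J^\om_\La=e^{-\Delta/4\om}\sum_i\Big(x_i+\frac{D_i}{2\om}\Big)^2J_\La\,.
\]
Now use \eqref{p2}, \eqref{action} and $\sum_i(x_iD_i+D_ix_i)=2\sum_ix_i\partial_i+N+\beta N(N-1)$.
\end{proof}

As a first example, take $\La=(0;2,1)$, the case treated in \cite{DLMexp}. Here $j_\La=2(1+\beta)^2/(\beta^3(1+2\beta))$, and two blocks can be removed:
\[
\La/(1;0)=\{(1,2)^\bullet,(2,1)^\circ,(2,1)^\bullet,(3,1)^\circ\}\,,
\]
\[
\La/(0;1)=\{(1,2)^\circ,(1,2)^\bullet,(2,1)^\bullet,(3,1)^\circ\}\,.
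\]
The factors in \eqref{main} are
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|cccc}
\Om& j_\Om&\psi_{\La/\Om}&\chi_{\La/\Om}&\prod(N\beta+c(s))\\ \hline
(1;0)&\frac1{\beta(1+\beta)}&\frac{1+2\beta}{(1+\beta)^3}&-\frac{\beta^2}{1+2\beta}&\beta^2(N-1)(N-2)\\
(0;1)&\frac{1+\beta}{\beta^2}&\frac{(1+2\beta)(2+\beta)}{2(1+\beta)^3}&\frac{2(1+\beta)}{(1+2\beta)(2+\beta)}&\beta(N-2)(1+N\beta)
\end{array}
\]
and they give
\begin{equation}
J^\om_{(0;2,1)}=J_{(0;2,1)}+\frac{\beta^2(N-1)(N-2)}{2\om(1+2\beta)}J_{(1;0)}
-\frac{(N-2)(1+N\beta)}{2\om(1+\beta)(1+2\beta)}J_{(0;1)}\,,
\end{equation}
in agreement with the determinantal computation of \cite{DLMexp}.

For an example with $k=2$, take $\La=(2,2)$ and $\Om=\emptyset$. There are two block tableaux, made of two horizontal or two vertical dominoes. In the second one, the halves of $(1,2)$ are inverted with those of $(2,1)$. Using \eqref{domino}, we find
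\begin{equation}\label{ex22}
\chi_{(2,2)}=\frac12\Big(1+\beta^2\,\frac{2+\beta}{1+2\beta}\Big)
=\frac{(1+\beta)(1+\beta+\beta^2)}{2(1+2\beta)}\,.
\end{equation}
Since $j_\La\psi_{\La/\emptyset}=4/(\beta^2(1+\beta)^2)$, the constant term of $J^\om_{(2,2)}$ is
\[
\frac{N(N-1)(N\beta+1)(N\beta+1-\beta)(1+\beta+\beta^2)}{8\om^2(1+\beta)(1+2\beta)}\,.
\]
For $N=2$ this agrees with the direct calculation $\Delta^2x_1^2x_2^2=8(1+\beta+\beta^2)$.

\section{Conclusion}

Formula \eqref{main} determines the decomposition of the generalized Hermite superpolynomials in the Jack basis, which was left open in \cite{DLMexp}. Formula \eqref{mono} replaces the tri-determinantal expression given there. Both rest on the factorization of the matrix elements of $p_2$.

The coefficients with $k=1$ are single products. Those with $k\ge2$ remain sums, and the factor $1+\beta+\beta^2$ in \eqref{ex22} shows that they do not split into real linear factors in general. We do not know whether $\chi_{\La/\Om}$ has a cancellation-free expression.

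\appendix

\section{Explicit eigenfunctions for an arbitrary internal space}

Suppose that each particle has $r$ internal states, each of them bosonic or fermionic. This covers the spin Calogero model \cite{Tak} and its graded versions. It also covers $n$ families of Grassmann variables, for which $r=2^n$ (see \cite{ALM} for the trigonometric model with $n=2$).

Cut $\{1,\dots,N\}$ into consecutive intervals $I_1,\dots,I_r$, and consider the component of a wave function in which the particles of $I_a$ are in the state $a$. These components, for all choices of the intervals, determine the wave function. Each one lies in the image of the projector $\Pi$ that symmetrizes the $x_i$ in the bosonic intervals and antisymmetrizes them in the fermionic ones. Up to a constant, the gauged Hamiltonian acts on it as $2\om\sum_ix_i\partial_i-\Delta$. Its orthogonal eigenfunctions are the images under $e^{-\Delta/4\om}$ of the Jack polynomials with prescribed symmetry \cite{BF2}. We now expand them explicitly, for $\beta$ an indeterminate.

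The non-symmetric Jack polynomials $\mc E_u$ are the joint eigenfunctions of the operators $Y_i=x_iD_i+\beta\sum_{j>i}K_{ij}$. We normalize them by $\mc E_u(1,\dots,1)=1$ and label them by their eigenvalues $u=(u_1,\dots,u_N)$. The labels are the rearrangements of $(\lambda_i+\beta(N-i))_{i\le N}$, with $\lambda$ a partition, in which $z+\beta$ stands to the left of $z$ whenever both occur. Let $K_i=K_{i,i+1}$, let $s_i$ swap the entries $i$ and $i+1$ of $u$, and put $\delta=u_i-u_{i+1}$. The recursions of Knop and Sahi \cite{KS,Sahi}, together with $Y_N=x_ND_N$, give
\begin{equation}\label{rec}
\begin{split}
&K_i\mc E_u=\frac\beta\delta\,\mc E_u+\frac{\delta-\beta}\delta\,\mc E_{s_iu}\,,\\
&D_N=K_{N-1}\cdots K_1\Psi\,,\qquad\Psi\mc E_u=u_N\,\mc E_{(u_N-1,u_1,\dots,u_{N-1})}\,.
\end{split}
\end{equation}
Whenever an index on the right is not a label, its coefficient is zero.

To a label $u$ we attach the sets $U_a=\{u_j:j\in I_a\}$ and the product $V(u)=\prod(u_i-u_j-\beta)$, taken over the pairs $i<j$ in a same fermionic interval. Let $i$ and $i+1$ lie in the same interval. By \eqref{rec}, $\Pi\mc E_{s_iu}=\Pi\mc E_u$ if the interval is bosonic and $s_iu$ is a label, while
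\[
(\delta-\beta)\,\Pi\mc E_{s_iu}=(-\delta-\beta)\,\Pi\mc E_u
\]
if it is fermionic. Each interval can be sorted by decreasing coefficient of $\beta$ without leaving the set of labels. After sorting, entries that differ by $\beta$ are adjacent. It follows that
\begin{equation}\label{PU}
\Pi\mc E_u=V(u)\,P_U\,,
\end{equation}
where $P_U$ depends only on $U=(U_1,\dots,U_r)$. We call $U$ \emph{allowed} if it comes from a label with $V(u)\ne0$. The corresponding $P_U$ are the Jack polynomials with prescribed symmetry.

A \emph{move} $U\to U'$ between allowed configurations is defined as follows. Choose an entry $z$ of $U$, called the \emph{level} of the move, and put $z_0=z-1$. For $a=1,\dots,r$ in turn, insert $z_{a-1}$ into $U_a$ and take out an element $z_a$, possibly $z_{a-1}$ itself. What remains is $U'_a$. We require that $z_r=z$. The weight of the move is $W=-\beta^{-1}z\prod_aW_a$, where
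\begin{equation}\label{Wa}
W_a=\frac{\prod_{y\in U_a}(z_a-y-\beta)}{\prod_{y\in U'_a}(z_a-y)}\qquad\text{or}\qquad
W_a=\prod_{y\in U'_a}\frac{z_{a-1}-y-\beta}{z_a-y}\,,
\end{equation}
according to whether $I_a$ is bosonic or fermionic.

\begin{theorem}\label{thspin}
Let $U$ be allowed and let $\mc D=\sum_i\partial_i$. Then $\mc DP_U=\sum W\,P_{U'}$, the sum being over all moves $U\to U'$. Moreover,
\begin{equation}\label{spin}
e^{-\Delta/4\om}P_U=\sum_{k\ge0}\frac1{k!\,(-4\om)^k}
\sum\ \prod_{l=1}^k\big(z^{(2l-1)}-z^{(2l)}\big)\prod_{l=1}^{2k}W^{(l)}\ P_{U^{(2k)}}\,.
\end{equation}
The inner sum is over the sequences of moves $U\to U^{(1)}\to\dots\to U^{(2k)}$, and $z^{(l)}$ and $W^{(l)}$ are the level and the weight of the $l$-th move.
\end{theorem}

\begin{proof}
We first compute $\mc D\mc E_u=\sum_iD_i\mc E_u$. From \eqref{rec},
\[
D_i=K_{i-1}\cdots K_1\,\Psi\,K_{N-1}\cdots K_i\,.
\]
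On labels, this product describes a carrier that picks up $u_i$, visits the sites $i+1,\dots,N,1,\dots,i-1$, and unloads at the site $i$. When it reaches a site $j$ holding $v_j$, it either passes, with weight $(v_j-u_j-\beta)/(v_j-u_j)$, or trades $v_j$ for $u_j$, with weight $\beta/(v_j-u_j)$. Between the sites $N$ and $1$, its load $z$ becomes $z-1$, with weight $z$.

Let $S$ consist of $i$ and of the trading sites. Then $z=u_{\max S}$, and $v_j$ is the entry of $u$ at the last site of $S$ before $j$, or $z-1$ if there is no such site. The final vector $u^S$ is obtained by replacing $u_j$ with $v_j$ for $j\in S$. None of this depends on which $i\in S$ is the starting point. The only difference is that the trading weight of the site $i$ is missing. Since $\sum_{i\in S}(v_i-u_i)=-1$, summing over $i$ gives\footnote{This is the lowering form of the Pieri rule of Forrester and McAnally \cite{FMc}. The summation that follows is modelled on the algebraic Bethe ansatz. Related Pieri rules with partial symmetry appear in \cite{CL,Good}.}
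\begin{equation}\label{nonsym}
\mc D\mc E_u=-\frac1\beta\sum_{S\ne\emptyset}z\prod_{j\in S}\frac\beta{v_j-u_j}\prod_{j\notin S}\frac{v_j-u_j-\beta}{v_j-u_j}\ \mc E_{u^S}\,.
\end{equation}
No denominator vanishes, because the entries of $u$ have distinct coefficients of $\beta$.

We next apply $\Pi/V(u)$ and group the sets $S$ according to the loads $z_a$ with which the carrier leaves the intervals. By \eqref{PU}, the sum over each group factorizes over the intervals. We show that each factor is \eqref{Wa}, by induction on the length of the interval, treating the entries as independent variables. For an empty interval the factor is $1$.

Consider an interval with entries $u_1,\dots,u_n$ and incoming load $v$. Let $X=\{v,u_1,\dots,u_n\}$, and let $W(y)$ be the expression \eqref{Wa} for the outgoing load $y\in X$. Append an entry $t$. If the carrier passes it, $W(y)$ gets multiplied by $(y-t-\beta)/(y-t)$. In the fermionic case, $V(u^S)/V(u)$ adds the factor $(v-t-\beta)/(y-t-\beta)$. Both results agree with \eqref{Wa}. If the carrier trades, we need, in the bosonic and fermionic cases respectively,
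\begin{align*}
&\sum_{y\in X}\frac{\beta\,W(y)}{y-t}=\frac\beta{v-t}\prod_j\frac{t-u_j-\beta}{t-u_j}\,,\\
&\sum_{y\in X}\frac{\beta\,W(y)}{y-t}\,\frac{\prod_{y'\in X\setminus\{y\}}(y'-y-\beta)}{\prod_j(u_j-t-\beta)}
=\frac\beta{v-t}\prod_j\frac{v-u_j-\beta}{t-u_j}\,.
\end{align*}
Both identities say that the residues in $y$ of
\[
\frac\beta{(y-v)(y-t)}\prod_j\frac{y-u_j\mp\beta}{y-u_j}
\]
add up to zero. The upper sign gives the first identity. The lower sign gives the second, after multiplication by $\prod_j(v-u_j-\beta)/(t-u_j+\beta)$. This proves the formula for $\mc DP_U$.

Finally, we use a double commutator, as is done in the symmetric case in \cite{BF1}. Let $H=\sum_iY_i^2$. Since $[\mc D,Y_i]=D_i$ and $[\mc D,D_i]=0$, we have $\Delta=\frac12[\mc D,[\mc D,H]]$. The eigenvalue of $H$ on $P_U$ is $\sum_iu_i^2$, and a move of level $z$ lowers it by $2z-1$. Hence $\Delta$ acts by two successive moves, with the extra factor $z^{(1)}-z^{(2)}$. Expanding the exponential gives \eqref{spin}.
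\end{proof}

For one bosonic and one fermionic state, Theorem~\ref{thp2} sums each pair of moves into a single product. We claim no such simplification for general $r$.

\section{Monomial expansion of the Jack superpolynomials}

The coefficients $t_{\Om\Ga}$ follow from the Knop-Sahi formula \cite{KS} by symmetrization. We quote the result from \cite[Sects 2 and 4]{LLN}.

For $\Om=(\Om_1,\dots,\Om_m;\Om_{m+1},\dots,\Om_N)$, form the composition
\[
\eta=(\Om_m,\dots,\Om_1,\Om_N,\dots,\Om_{m+1})\,.
\]
Fill the cells $(i,j)$, $1\le j\le\eta_i$, with letters from $\{1,\dots,N\}$, and add a column $0$ that has the letter $i$ in row $i$. The filling is \emph{admissible} if no letter is repeated in a column and if the letter of a cell $(i,j)$, $j\geq 0$, never occurs in column $j+1$ below row $i$. A cell with $j\ge1$ is \emph{critical} if it has the same letter as its left neighbour. Set
\[
d(i,j)=1+\frac{\eta_i-j+1}\beta+\#\{k<i:j\le\eta_k+1\le\eta_i\}+\#\{k>i:j\le\eta_k\le\eta_i\}\,.
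\]

Let $\nu_i$ count the letters $i$ outside column $0$. A filling $S$ has \emph{type} $\Ga$ if $(\nu_1,\dots,\nu_m)$ is a rearrangement of $\Ga^a$ and $(\nu_{m+1},\dots,\nu_N)$ is a rearrangement of $\Ga^s$. The sign of the first rearrangement is denoted $\mathrm{sgn}(S)$. Let $f_\Ga$ be the product of the factorials of the multiplicities in $\Ga^s$, zeros included. Then
\begin{equation}\label{ks}
t_{\Om\Ga}=(-1)^{m(m-1)/2}\,\frac{f_\Ga}{f_\Om}\sum_S\mathrm{sgn}(S)\prod_{s\ \text{not critical}}\frac1{d(s)}\,,
\end{equation}
where $S$ runs over the admissible fillings of type $\Ga$, and $s$ over cells outside column $0$. The result does not depend on $N$, provided that $N\ge\ell(\Om),\ell(\Ga)$.

\end{document}
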